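\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fa}{\mathfrak a}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}}
\newcommand{\stmt}[3]{\medskip\noindent{\sc #1} #2: {\sl #3}\par\medskip}
\newcommand{\pf}{\noindent{\sc Proof}: }
\newcommand{\za}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE On Contact Reductions of the Standard Sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract:} We prove that the rational cohomology of a reduction of the standard contact sphere at a regular zero level, by any compact Lie group of contact transformations, is generated by characteristic classes in the lower half of the degrees. The action need not be linear. We deduce that a compact toric contact manifold can be obtained from a standard sphere by reduction if and only if it is of Reeb type, so the hypothesis in the Delzant theorem of Boyer and Galicki is necessary for every compact group and every action.
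\end{quote}

\sect{1. Introduction}

This paper determines which compact toric contact manifolds can be produced from the standard contact sphere by reduction. Boyer and Galicki [BG] proved that those of Reeb type can be, using a compact abelian group of unitary transformations. They pointed out that the work of Banyaga and Molino [BM] leaves the question open for the others, and suggested that the answer might be negative. Lerman [Ler] later completed the classification of toric contact manifolds. The question splits into two cases. (1) The group acts linearly. Then the Hopf flow descends to the quotient, which is Sasakian, and it follows from known results [Kir, Ler] that no further toric manifold appears. (2) The group acts by arbitrary contact transformations. Then there is no evident substitute for the Hopf flow or the complex structure, and new quotients do occur: circle actions on a single sphere yield infinitely many fake lens spaces (Example 5.6). We have found no earlier treatment of this case.

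We settle the second case for all compact Lie groups. Theorem 6.3 says that {\it a compact connected toric contact manifold is a reduction of a standard sphere by some compact group of contact transformations if and only if it is of Reeb type}. No compatibility with the toric action is assumed. The main step, Theorem 5.3, does not involve a toric structure at all. It says that {\it if $M^{2n+1}$ is a reduction of the standard sphere by a compact Lie group $G$, then $H^k(BG;\mathbb Q)\to H^k(M;\mathbb Q)$ is onto for all $k\le n$ and for all even $k$}. Thus $M$ is connected and its odd Betti numbers vanish up to degree $n$. The range of degrees is optimal, and the theorem fails for other contact structures on the sphere. For linear actions it follows from Kirwan's surjectivity theorem and the hard Lefschetz theorem. Casselmann [Cas] proved a version of Kirwan's theorem for torus actions on K-contact manifolds, but it requires an invariant K-contact form, which we do not have.

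After fixing notation we study a single contact circle action on the standard sphere, and prove that the region where its Hamiltonian is positive is a homology sphere (Theorem 3.8). The closest earlier result is due to Drobnjak and Uljarevi\'c [DU]. They showed that for a free action the reduced mod $2$ Betti numbers of this region are symmetric, provided that the ball has no exotic symplectomorphism. Our theorem gives the symmetry unconditionally. The proof uses homogeneous generating functions, as in [Giv], and Smith theory for their cyclic symmetry. The latter idea was used for periodic points by Allais [Al], and has Floer theoretic counterparts in [CG, SZ]. Next we attach a list of weights to the action, following Borel and Hsiang [Bor, Hsi], and express the cohomology of the quotient through a linear torus action. The passage to the maximal torus is a topological version of results of Ellingsrud--Str\o mme [ES] and Brion [Bri]. The weights are not known to come from a representation of $G$, and the linear torus quotient may be singular, so the last step uses intersection cohomology.

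We do not treat singular zero levels, and we do not know whether the fundamental group of a reduction of dimension at least three must be finite.

\sect{2. Contact Reduction and the Symplectic Cone}

Throughout, $S$ is the unit sphere in $\R^{2N}$ with the contact structure defined by $\eta_0=\frac12\sum(x_idy_i-y_idx_i)$, and $G$ is a compact Lie group acting smoothly on $S$ by contact transformations. By averaging, the identity component $G_0$ preserves a positive multiple $\eta$ of $\eta_0$. The moment map $\mu:S\to\fg^*$ has components $\mu_X=\eta(X_S)$, where $X_S$ is the vector field generated by $X\in\fg$. Another choice of $\eta$ multiplies $\mu$ by a positive function. So the sets
$$Z=\mu^{-1}(0),\qquad S_X^+=\{\mu_X>0\},\qquad P_X=\{\mu_X\ge0\}$$
depend only on the action. We have
$$d\mu_X=-X_S\,\lrcorner\, d\eta.\leqno{2.1}$$
Hence, at a zero of $\mu_X$, the form $d\mu_X$ vanishes exactly when $X_S$ does. In particular $0$ is a regular value of $\mu$ if and only if all points of $Z$ have finite stabilizers.

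\stmt{Definition}{2.2}{Suppose that $Z$ is nonempty and $0$ is a regular value of $\mu$. The orbifold $M=Z/G$ with its induced contact structure [Gei] is the reduction of $S$ by $G$. Its dimension is $2n+1$, where $n=N-1-\dim G$. The reduction is called free if $G$ acts freely on $Z$.}

Free reductions are the ones considered in [BG]. Cohomology will mean sheaf cohomology with rational coefficients, and a subscript $c$ denotes compact supports. Equivariant cohomology is computed in each degree with a compact approximation to the universal bundle. For a reduction we have $H^*(M)=H_G^*(Z)$, which gives the {\it Kirwan map}
$$\kappa:H^*(BG)\longrightarrow H^*(M).$$
The empty set counts as a sphere of dimension $-1$.

The symplectic cone over $S$ is $\R^{2N}\setminus0$. The action of $G_0$ lifts to an action on the cone that preserves $\eta_0$ and commutes with dilations. For $X\in\fg$ let $H_X$ be the value of $\eta_0$ on the lifted vector field, and put $H_X(0)=0$. On $S$ this function is a positive multiple of $\mu_X$. The flow of the system
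$$\dot x=\partial H/\partial y,\qquad \dot y=-\partial H/\partial x\leqno{2.3}$$
with $H=H_X$ is the lifted action of $\exp(-tX)$, extended so as to fix the origin.

\stmt{Definition}{2.4}{A function on $\R^{2N}$ is conical if it is homogeneous of degree two and smooth away from the origin.}

The functions $H_X$ are conical. A conical function $f$ is $C^1$, its gradient is globally Lipschitz, and it satisfies Euler's identity $2f(z)=\langle z,\nabla f(z)\rangle$.

\sect{3. Circle Actions and Generating Functions}

In this section $c$ and $C$ denote positive constants which may change from line to line.

\stmt{Lemma}{3.1}{If $f,g$ are conical and $|\nabla g-\nabla f|\le\frac12|\nabla f|$, then $\{f>0\}$ and $\{g>0\}$ are diffeomorphic.}

\pf Put $f_s=f+s(g-f)$ for $0\le s\le1$. Then $|\nabla f_s|\ge\frac12|\nabla f|$, and Euler's identity gives $|g-f|\le\frac14|z||\nabla f|$. On the set of $(s,z)$ with $f_s(z)>0$ the vector field
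$$v_s=-(g-f)\,\nabla f_s/|\nabla f_s|^2$$
is smooth and satisfies $|v_s|\le\frac12|z|$. The value $f_s(z)$ is constant along its trajectories. So they stay in compact subsets of this set and exist for all $s\in[0,1]$. The flow is the required diffeomorphism. \za

\stmt{Lemma}{3.2}{Let a torus $T$ act on $S$ by contact transformations, and let $X\in\ft$. Then $S_X^+$ has the homotopy type of a finite complex, and it is homotopy equivalent to $S^+_{X'}$ for some $X'\in\ft$ with $\exp X'=1$.}

\pf Let $T'$ be the closure of $\exp(\R X)$, and let $\Sigma$ be the zero set of $\nabla H_X$. Then $\Sigma\setminus0$ is the fixed set of $T'$ in the cone. It is a submanifold, and the linearization of the vector field of $X$ is injective in the normal directions. By compactness and homogeneity,
$$|\nabla H_X(z)|\ge c\,{\rm dist}(z,\Sigma).$$
For $Y\in\ft'$ the gradient $\nabla H_Y$ vanishes on $\Sigma$ and has Lipschitz constant at most $C|Y|$. Hence $|\nabla H_Y|\le C|Y||\nabla H_X|$. Lemma 3.1 therefore applies to $H_X$ and $H_{X'}$ for every $X'\in\ft'$ close to $X$. Choose such an $X'$ rational, and multiply it by a positive integer. Since $\{H_X>0\}\cong S_X^+\times\R$, this proves the second claim.

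Both $H_X$ and its gradient vanish on $\Sigma$, so $|H_X|\le C\,{\rm dist}(\cdot,\Sigma)^2\le C|\nabla H_X|^2$. At a critical point $z$ of $h=H_X|_S$ we have $\nabla H_X=2h(z)z$, so $|h(z)|\le Ch(z)^2$. Thus $h$ has no critical value in some interval $(0,\epsilon]$, and $S_X^+$ deformation retracts onto the compact manifold with boundary $\{h\ge\epsilon\}$. \za

For a conical function $V$ and a point $w=(x,y)$ put
$$a(w)=(x-V_y(w),\,y),\qquad b(w)=(x,\,y-V_x(w)).\leqno{3.3}$$
We say that $V$ {\it generates} a map $\psi$ of $\R^{2N}$ if $a$ is a homeomorphism and $\psi\circ a=b$.

\stmt{Lemma}{3.4}{Let $H$ be conical and let $\phi_t$ be the flow of 2.3. For all small $t>0$ the map $\phi_t$ is generated by a conical function $V$ such that $\{V>0\}$ is diffeomorphic to $\{H>0\}$.}

\pf Write $z=(x,y)$, $\phi_t(z)=(x',y')$ and $w=(x',y)$. The map $\phi_t-{\rm id}$ has Lipschitz constant $O(t)$. So for small $t$ the map $z\mapsto w$ is a homogeneous homeomorphism, and a diffeomorphism away from the origin. The form $(y-y')\,dx'+(x'-x)\,dy$ is closed because $\phi_t$ is symplectic. It is homogeneous of degree two, so it equals $dV$ for a conical function $V(w)$. This function generates $\phi_t$, and
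$$\nabla V(w)=(y-y',\,x'-x)=\int_0^t\nabla H(\phi_sz)\,ds.$$
By Gronwall's inequality, $|\phi_sz-z|$ and $|w-z|$ are at most $Ct|\nabla H(z)|$ for $0\le s\le t$. Therefore
$$|t^{-1}\nabla V(w)-\nabla H(w)|\le Ct|\nabla H(z)|,\qquad |\nabla H(w)|\ge(1-Ct)|\nabla H(z)|.$$
Now apply Lemma 3.1 to $H$ and $V/t$. \za

Given $V$ and an integer $\nu\ge2$, consider the discrete action function [MS]
$$F(z_0,\dots,z_{\nu-1})=\sum_{k\in\ZZ/\nu}\Big(\langle y_k,x_{k+1}-x_k\rangle-V(x_{k+1},y_k)\Big),\qquad z_k=(x_k,y_k).\leqno{3.5}$$
It is homogeneous of degree two and has a Lipschitz gradient.

\stmt{Lemma}{3.6}{If the conical function $V$ generates a Lipschitz map $\psi$ with $\psi^\nu={\rm id}$, then $\{F<0\}$ has the integral homology of a sphere.}

\pf Put $a_k=a(x_{k+1},y_k)$. Differentiating 3.5 gives
$$a_k-z_k=(\partial F/\partial y_k,\,0),\qquad \psi(a_{k-1})-z_k=(0,\,\partial F/\partial x_k).$$
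Write $q=z_0$ and $u=(z_1,\dots,z_{\nu-1})$, and let $u(q)=(\psi q,\dots,\psi^{\nu-1}q)$. At $(q,u(q))$ we have $a_k=z_k$ for all $k$. So this is a critical point of $F$, and $F$ vanishes there by Euler's identity. We claim that
$$|u-u(q)|\le C|\nabla_uF|,\qquad |\nabla_qF|\le C|\nabla_uF|.\leqno{3.7}$$
Let $\epsilon=|\nabla_uF(q,u)|$. For $1\le k\le\nu-1$ both $a_k$ and $\psi(a_{k-1})$ lie within $\epsilon$ of $z_k$. Since $\psi$ is Lipschitz, it follows that $|z_k-\psi^k(a_0)|\le C\epsilon$ for these $k$, and that $|\psi(a_{\nu-1})-\psi^\nu(a_0)|\le C\epsilon$. Now $\psi^\nu(a_0)=a_0$, the first component of $\psi(a_{\nu-1})$ is $x_0$, and the second component of $a_0$ is $y_0$. Hence $|a_0-q|\le C\epsilon$, which gives the first inequality. The second follows because $\nabla F$ is Lipschitz and vanishes at $(q,u(q))$.

By 3.7, $\nabla_uF$ has no zero on $\Omega=\{F<0\}$. For $v\in\R^{2N}$ the vector field
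$$\big(v,\ -\langle\nabla_qF,v\rangle\,\nabla_uF/|\nabla_uF|^2\big)$$
on $\Omega$ is locally Lipschitz and bounded, and it preserves $F$. Thus it is complete. Fix $q_0\ne0$ and put $f=F(q_0,\cdot)$. The time one maps of these vector fields give a homeomorphism $\R^{2N}\times\{f<0\}\cong\Omega$.

The function $f$ has the single critical point $u(q_0)$, with critical value $0$. It is smooth near that point, because none of the arguments $(x_{k+1},y_k)$ of $V$ vanishes there. By 3.7 the critical point is nondegenerate and $f$ satisfies the Palais--Smale condition. Let $j$ be its index. By Morse theory the domain of $f$, a vector space, is obtained up to homotopy from $\{f<0\}$ by attaching one $j$-cell. So $\{f<0\}$ has the homology of $S^{j-1}$. \za

\stmt{Theorem}{3.8}{Let a torus $T$ act on the standard sphere $S$ by contact transformations. For every $X\in\ft$ the set $S_X^+$ has the integral homology of a sphere, and $P_X$ has the cohomology of a sphere.}

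\pf By Lemma 3.2 we may assume $\exp X=1$, so the flow of $H_X$ has period one. Let $p$ be a prime and let $\nu$ be a large power of $p$. By Lemma 3.4 the map $\psi=\phi_{1/\nu}$ is generated by a conical function $V$ with $\{V>0\}\simeq S_X^+$. By Lemma 3.6 the manifold $\{F<0\}$ has the homology of a sphere.

The group $\ZZ/\nu$ acts on this manifold by cyclic permutation of the $z_k$. On the diagonal $F=-\nu V$, so the fixed set is $\{V>0\}$. Smith's theorem [Bre, Ch.~III] says that when a finite $p$-group acts smoothly on a manifold with the mod $p$ homology of a sphere, the fixed set also has the mod $p$ homology of a sphere. So this is true of $S_X^+$ for every $p$. Its homology is finitely generated by Lemma 3.2, and the first claim follows from the universal coefficient theorem. The second is Alexander duality, since $P_X=S\setminus S^+_{-X}$. \za

\sect{4. Weights and the Moment Map}

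Let $T$ be a torus of dimension $r\ge1$, and put $R=H^*(BT)$. This is the polynomial ring on the weights of $T$, which have degree two. We use the following classical result.

\stmt{Theorem}{4.1 [Bor], [Hsi, Ch.~V]}{Let $P$ be a closed invariant subset of a compact $T$-manifold, with the rational cohomology of a sphere and with $P^T=\emptyset$. For each subtorus $T'$ the fixed set $P^{T'}$ has the rational cohomology of a sphere of odd dimension $2d(T')-1\ge-1$. The map $R\to H_T^*(P)$ is onto, and its kernel is generated by $\prod\lambda_{T'}^{d(T')}$. Here $T'$ runs over the subtori of codimension one, and $\lambda_{T'}$ is a nonzero weight vanishing on $\ft'$.}

A {\it list} will be a finite family of nonzero weights, with repetitions allowed. For a list $\Lambda$, a subtorus $T'$ and $X\in\ft$, put
$$\Lambda(T')=(\lambda\in\Lambda:\ \lambda|_{\ft'}=0),\qquad e_X(\Lambda)=\prod_{\lambda\in\Lambda,\ \lambda(X)\ge0}\lambda.$$

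\stmt{Proposition}{4.2}{Let $T$ act on $S$ by contact transformations, without fixed points. There is a list $\Lambda$ of $N$ primitive weights such that, for every subtorus $T'$ and every $X\in\ft$,
$$H_T^*(P_X\cap S^{T'})=R/\big(e_X(\Lambda(T'))\big).$$
If $T$ is a maximal torus of $G$, then $\Lambda$ is invariant under the Weyl group.}

\pf Theorem 3.8 allows us to apply Theorem 4.1 to each $P_X$ and to its fixed sets. Let $T''$ be a subtorus of codimension one, and let $\pm\lambda$ be the primitive weights vanishing on $\ft''$. On $S^{T''}$ we have $\mu_X=\lambda(X)h$ for some function $h$. So $P_X\cap S^{T''}$ is $\{h\ge0\}$, $\{h\le0\}$ or $S^{T''}$, according as $\lambda(X)$ is positive, negative or zero. These are rational cohomology spheres, say of dimensions $2d_+-1$, $2d_--1$ and $2d-1$. They are empty for all but finitely many $T''$.

Let $x$ be a zero of $h$, and choose $X$ with $\lambda(X)\ne0$. Since $T$ does not fix $x$, we have $X_S(x)\ne0$, and $d\mu_X(x)\ne0$ by 2.1. This covector is $T''$-invariant, so it does not vanish on $T_xS^{T''}$. Thus $0$ is a regular value of $h$, and $\{h<0\}\simeq\{h\le0\}$. The fixed set $S^{T''}$ is a closed orientable manifold, and Alexander duality in it gives $d=d_++d_-$.

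Let $\Lambda$ contain $d_+$ copies of $\lambda$ and $d_-$ copies of $-\lambda$, for each $T''$. The $T''$-fixed set of $P_X\cap S^{T'}$ is $P_X\cap S^{T''}$ if $T''\supset T'$, and is empty otherwise. So the formula follows from Theorem 4.1. Taking $X=0$ and $T'=1$ shows that $\Lambda$ has $N$ members. Weyl invariance follows from the equivariance of $\mu$. \za

We now recover the zero level from the sets $P_X$, by a form of the Fourier--Sato transform. Let $K$ be a compact connected Lie group, $\fa$ a real representation of $K$, and $Q$ a compact $K$-space with a continuous equivariant map $\mu:Q\to\fa^*$. Put
$$E(\fa)=\{(x,X)\in Q\times\fa:\ \langle\mu(x),X\rangle\ge0\}.$$
The fibres of $E(\fa)\to Q$ outside $\mu^{-1}(0)$ are closed half spaces, which have no compactly supported cohomology. Restriction to $\mu^{-1}(0)\times\fa$ and the Thom isomorphism therefore give
$$H^{k+\dim\fa}_{K,c}(E(\fa))\cong H^k_K(\mu^{-1}(0))\qquad(k\in\ZZ).\leqno{4.3}$$
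Under 4.3, pullback by the proper map $E(\fa)\to\fa$ becomes the natural map $H^*(BK)\to H_K^*(\mu^{-1}(0))$.

\stmt{Lemma}{4.4}{Let $G$ be connected, with maximal torus $T$ and Weyl group $W$, and let $\mu:Q\to\fg^*$ be as above. Then $H^*_{G,c}(E(\fg))\cong H^*_{T,c}(E(\ft))^W$, compatibly with the isomorphism $H^*_{G,c}(\fg)\cong H^*_{T,c}(\ft)^W$.}

\pf The map $G\times_{N(T)}E(\ft)\to E(\fg)$ given by the action is proper and equivariant. Its fibre over $(x,X)$ is the space of maximal tori of the centralizer of $X$. This is the quotient of a compact connected group by the normalizer of a maximal torus, so it is rationally acyclic. The Vietoris--Begle theorem gives the first isomorphism. The second is the case in which $Q$ is a point and $\mu=0$, and the compatibility is naturality in $Q$. \za

When $K$ is a torus acting trivially on $\fa=\ft$, the projection $E(\ft)\to\ft$ has a Leray spectral sequence
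$$E_2^{a,b}=H^a_c(\ft;\mathcal F^b)\ \Longrightarrow\ H^{a+b}_{K,c}(E(\ft)),\qquad \mathcal F_X=H_K^*(\{\langle\mu,X\rangle\ge0\}).\leqno{4.5}$$
It lies in the columns $0\le a\le r$. The map from $H^*_{K,c}(\ft)=H^r_c(\ft;H^*(BK))$ factors through the column $a=r$.

To compute the $E_2$ term we use a linear model. For a list $\Lambda$, let $T$ act on $\C^\Lambda$ with weights $\Lambda$, and put
$$Z(\Lambda)=\Big\{[z]\in\PP(\C^\Lambda):\ \sum_i|z_i|^2\lambda_i=0\Big\},\qquad A(\Lambda)=H_T^*(Z(\Lambda)).$$
Let $\hat T=T\times S^1$, with the circle acting by scalars. Then $H^*(B\hat T)=R[L]$, and the weights of $\hat T$ on $\C^\Lambda$ are $\lambda_i+L$. The set $Z(\Lambda)$ is an equivariant deformation retract of the semistable set $\PP(\C^\Lambda)^{ss}$, and $R[L]\to A(\Lambda)$ is onto [Kir, Nee]. Both facts hold whether or not $0$ is a regular value.

Suppose that a Weyl group $W$ preserves $\Lambda$. Number the copies of each weight, and let $w\in W$ send the $j$-th coordinate of weight $\lambda$ to the $j$-th coordinate of weight $w\lambda$. Then $T\rtimes W$ acts on $Z(\Lambda)$, and $W$ acts on $A(\Lambda)$, fixing $L$. A class is {\it alternating} if each $w$ multiplies it by $\det(w|_\ft)$.

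Let $\cH$ be the quotient of the constant sheaf $R$ on $\ft$ whose stalk at $X$ is $R/(e_X(\Lambda))$. This is well defined, since $e_{X'}(\Lambda)$ divides $e_X(\Lambda)$ for $X'$ near $X$.

\stmt{Lemma}{4.6}{Write $A=A(\Lambda)$. Then $H^a_c(\ft;\cH)=0$ unless $a=r$ or $a=r-1$, and
$$H^r_c(\ft;\cH^b)\cong(A/LA)^b,\qquad H^{r-1}_c(\ft;\cH^b)\cong\ker(L:A^{b-2}\to A^b).$$
If $W$ preserves $\Lambda$, these isomorphisms are equivariant after twisting by the determinant.}

\pf Apply 4.5 with $K=\hat T$, with $Q$ the unit sphere of $\C^\Lambda$, and with $\mu=\sum|z_i|^2\lambda_i$. The set $\{\langle\mu,X\rangle\ge0\}$ deformation retracts equivariantly onto the unit sphere of the coordinates with $\lambda_i(X)\ge0$. So $\mathcal F$ is the quotient $\hat\cH$ of the constant sheaf $R[L]$ with stalks
$$R[L]\Big/\Big(\prod_{\lambda_i(X)\ge0}(\lambda_i+L)\Big).$$
The continuous map $z_i\mapsto z_i^2/|z_i|$ preserves $\mu$ and is equivariant for the squaring endomorphism of $\hat T$. It acts on the spectral sequence and multiplies $E_2^{a,b}$ by $2^{b/2}$. All differentials from $E_2$ on change $b$, so they vanish.

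By 4.3 the spectral sequence converges to $A$, shifted by $r$. Since $R[L]\to A$ is onto, only the column $a=r$ is nonzero. Thus $H^a_c(\ft;\hat\cH)=0$ for $a\ne r$, and $H^r_c(\ft;\hat\cH)=A$ as a quotient of $H^r_c(\ft;R[L])$. The latter is $R[L]$ twisted by the orientation of $\ft$, which accounts for the determinant. Finally, no $\lambda_i$ is zero, so $L$ is not a zero divisor on any stalk of $\hat\cH$. The lemma follows from the long exact sequence of
$$0\longrightarrow\hat\cH^{b-2}\stackrel{L}{\longrightarrow}\hat\cH^b\longrightarrow\cH^b\longrightarrow0.$$
\za

For a subtorus $T'$ of a maximal torus of a connected group $G$, let $G(T')$ be its centralizer. This group is connected, and its Weyl group $W(T')$ is the subgroup of $W$ that fixes $T'$ pointwise. Let $B(T')$ be the $W(T')$-alternating part of $A(\Lambda(T'))$, and write $B=B(1)$.

\stmt{Proposition}{4.7}{Let $G$ be connected, and suppose that its maximal torus $T$ has no fixed point on $S$. Let $\Lambda$ be the list of Proposition 4.2, and put $\delta=\dim G-r$. Then for all $k\in\ZZ$
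$$H_G^k(Z)\cong\begin{cases}(B/LB)^{k+\delta}&\text{if $k$ is even,}\\ \ker(L:B^{k+\delta-1}\to B^{k+\delta+1})&\text{if $k$ is odd,}\end{cases}$$
and $H^k(BG)\to H^k_G(Z)$ is onto for even $k$. The same holds with $G$, $Z$ and $B$ replaced by $G(T')$, $Z\cap S^{T'}$ and $B(T')$.}

\pf By 4.3 and Lemma 4.4 we have $H^k_G(Z)\cong H_{T,c}^{k+\dim G}(E(\ft))^W$. Consider 4.5 for $K=T$ and $Q=S$, on which $W$ acts through $N(T)$. By Proposition 4.2 the natural equivariant map from the constant sheaf $R$ to $\mathcal F$ identifies $\mathcal F$ with $\cH$. By Lemma 4.6 only the columns $r-1$ and $r$ are nonzero, so the spectral sequence degenerates. Only even $b$ occur, and $\delta$ is even. Hence even $k$ come from the column $r$ and odd $k$ from the column $r-1$. Taking $W$-invariants gives the formula. Since $R\to A/LA$ is onto, so is its alternating part, which by Lemma 4.4 is the map from $H^*(BG)$ to the even cohomology.

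For the last claim take $Q=S^{T'}$, with the action of $G(T')$ and the restriction of $\mu$ to its Lie algebra. At a point of $S^{T'}$ the covector $\mu$ is fixed by $T'$, so it vanishes if this restriction does. The zero level is therefore $Z\cap S^{T'}$, and the same argument applies with the list $\Lambda(T')$. \za

\sect{5. A Kirwan Theorem for the Standard Sphere}

It remains to show that $L$ is injective on $B$ in low degrees. The difficulty is that $T$ may have infinite stabilizers on $Z(\Lambda)$. We first show that alternating classes do not see these points. In the next two lemmas $\Lambda$ is a $W$-invariant list of $N$ weights, and $U\subset Z(\Lambda)$ is the open set of points with finite stabilizer.

\stmt{Lemma}{5.1}{Suppose that $B(T')=0$ for every nontrivial subtorus $T'$. Then $H^*_{T,c}(U)\to A(\Lambda)$ is an isomorphism on alternating parts.}

\pf A point of $\PP(\C^\Lambda)$ fixed by $T'$ lies in a single weight space of $T'$, and the moment map restricted to $\ft'$ equals that weight. So the fixed set of $T'$ in $Z(\Lambda)$ is $Z(\Lambda(T'))$. Let $U(T')$ be its open subset of points whose stabilizer has identity component $T'$. This is empty for all but finitely many $T'$. We prove by descending induction on $\dim T'$ that
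$$H^*_{T,c}(U(T'))\longrightarrow A(\Lambda(T'))$$
is an isomorphism on $W(T')$-alternating parts. The case $T'=1$ is the lemma.

Filter the complement $Z(\Lambda(T'))\setminus U(T')$ by the dimension of the stabilizer. This is a filtration by closed $W(T')$-invariant sets. Each successive difference is a topological disjoint union of sets $U(T'')$ with $T''\supsetneq T'$. The subgroup $W(T'')\subset W(T')$ preserves $U(T'')$. So a $W(T')$-alternating class in $\bigoplus H^*_{T,c}(U(T''))$ has a $W(T'')$-alternating component in each summand. By induction and the hypothesis $B(T'')=0$, all these components vanish. Hence the complement has no alternating equivariant cohomology, and the long exact sequence of the pair completes the step. \za

We need two facts about an irreducible complex projective variety $Y$ and the natural $H^*(Y)$-linear map $H^*(Y)\to IH^*(Y)$ to intersection cohomology.
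\begin{itemize}
\item[(a)] Multiplication by an ample class is injective on $IH^j(Y)$ for $j<\dim_\C Y$. This is part of the hard Lefschetz theorem [BBD].
\item[(b)] For every morphism of varieties $f:Y'\to Y$ there is a map $IH^*(Y)\to IH^*(Y')$ compatible with $f^*$ on cohomology [BBFGK, Web]. In particular, if $Y'$ is smooth, then $f^*$ kills the kernel of $H^*(Y)\to IH^*(Y)$.
\end{itemize}

\stmt{Lemma}{5.2}{Under the hypothesis of Lemma 5.1, the map $L:B^j\to B^{j+2}$ is injective for $j<N-1-r$.}

\pf If $U$ is empty, then $B=0$ by Lemma 5.1. Otherwise $Y=Z(\Lambda)/T$ is the geometric invariant theory quotient of $\PP(\C^\Lambda)^{ss}$ by $T_\C$. It is an irreducible projective variety of dimension $N-1-r$, and it has an ample class $\ell$ that pulls back to $\pm L\in A(\Lambda)$ [Kir]. Since the stabilizers on $U$ are finite, the map of Lemma 5.1 factors as
$$H^*_{T,c}(U)=H^*_c(U/T)\longrightarrow H^*(Y)\longrightarrow A(\Lambda).$$
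Let $\beta\in B^j$ satisfy $L\beta=0$, with $j<N-1-r$. Lift $\beta$ to an alternating class $\gamma\in H^j_c(U/T)$, and let $y$ be the image of $\gamma$ in $H^j(Y)$. The class $L\gamma$ is alternating and maps to zero, so it is zero by Lemma 5.1. Hence $\ell y=0$. By (a), the image of $y$ in $IH^j(Y)$ vanishes. Now apply (b) to the smooth variety
$$Y'=\big(\PP(\C^\Lambda)^{ss}\times(\C^m\setminus0)^r\big)/T_\C$$
and its natural morphism $f$ to $Y$. For large $m$ we have $H^j(Y')=A(\Lambda)^j$ and $f^*y=\beta$. Thus $\beta=0$. \za

\stmt{Theorem}{5.3}{Let $M$, of dimension $2n+1$, be the reduction of the standard contact sphere by a compact Lie group $G$ of contact transformations. Then
$$\kappa:H^k(BG;\mathbb Q)\longrightarrow H^k(M;\mathbb Q)$$
is onto for all $k\le n$ and for all even $k$. In particular $M$ is connected, and $b_k(M)=0$ for odd $k\le n$. If $G$ is a torus, then $M$ has the rational cohomology ring of a reduction by a linear torus action.}

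\pf The Kirwan map of $G$ is the $G/G_0$-invariant part of that of $G_0$, so we may assume that $G$ is connected. For the trivial group $M=S$ and there is nothing to prove. So let $T$ be a maximal torus, of dimension $r\ge1$.

Stabilizers on $Z$ are finite, so $Z\cap S^{T'}=\emptyset$ for every nontrivial subtorus $T'$. In particular $T$ has no fixed point on $S$. Indeed, at such a point $\mu$ would be $T$-invariant and would vanish on $\ft$, so the point would lie in $Z$. Thus Proposition 4.7 applies, and it gives the claim for even $k$. It also gives $B(T')=LB(T')$ for every nontrivial $T'$. Since $B(T')$ is graded and bounded below, $B(T')=0$. So Lemma 5.2 applies. If $k\le n$, then
$$k+\delta-1<n+\delta=N-1-r.$$
Hence $H^k(M)=0$ for odd $k\le n$, by Proposition 4.7.

Suppose that $G=T$. Then $B(T')=A(\Lambda(T'))$, so $Z(\Lambda(T'))$ is empty for every nontrivial $T'$, while $Z(\Lambda)$ is not. Therefore the linear action on the unit sphere of $\C^\Lambda$ has a reduction $M'$, again of dimension $2n+1$. By Proposition 4.7 the even cohomology rings of $M$ and $M'$ are the same quotient $A(\Lambda)/LA(\Lambda)$ of $R$. Both spaces are oriented orbifolds, so Poincar\'e duality identifies the odd cohomology with the dual module of this ring. Odd classes have degree greater than $n$, so their products vanish. Hence the two rings are isomorphic. \za

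The following examples show the limits of the theorem. They are not used in Section 6.

\medskip\noindent{\sc Example} 5.4: Let the circle act on $\C^{2p}$ with $p$ weights equal to $1$ and $p$ equal to $-1$. The reduction is an $S^{2p-1}$-bundle over $\C\PP^{p-1}$. Here $n=2p-2$ and $b_{n+1}=1$. So $\kappa$ need not be onto in degree $n+1$.

\medskip\noindent{\sc Example} 5.5: On $[0,5\pi/2]\times T^2$ take the form $\cos t\,d\theta_1+\sin t\,d\theta_2$. Collapse the $\theta_2$-circles at $t=0$ and the $\theta_1$-circles at $t=5\pi/2$. This gives one of the overtwisted toric structures on $S^3$ in [Ler]. The diagonal circle acts freely, with moment map $\cos t+\sin t$, and the reduction consists of two circles. So Theorem 5.3 depends on the contact structure of the sphere.

\medskip\noindent{\sc Example} 5.6: We construct nonlinear actions, using Courte's Weinstein $h$-cobordisms. Let $n\ge3$ and $N=n+2$. The circle action on $S$ with weights $(1,\dots,1,-5)$ has the free reduction $M_0=S^{2n+1}/\ZZ_5$. Infinitely many pairwise nondiffeomorphic manifolds $M_1$ are $h$-cobordant to $M_0$ [Mil, \S12]. Each such $h$-cobordism $\mathcal C$ has a Weinstein structure starting from $M_0$, with handles of index $2$ and $3$ only [Cou, Lemma 4.1]. The circle bundle $Z\to M_0$ extends to a circle bundle $\mathcal P\to\mathcal C$.

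Lift the handles one at a time. For a handle $h$ of index $i$ attached along $\Sigma$, trivialize $\mathcal P$ over $h$. The preimage $\Sigma\times S^1$ is an invariant isotropic submanifold of the ambient contact manifold, and its conformal symplectic normal bundle is pulled back from that of $\Sigma$. Attach along it the round handle $h\times D^*S^1$ (compare [Ad]), with the circle rotating the second factor. The gluing uses only the neighbourhood theorem for isotropic submanifolds, which holds equivariantly. The zero level in the round handle is $h\times S^1$, so the reduction changes by the surgery along $\Sigma$. At the end we have a cobordism from $S$ to a contact manifold $S'$ with a circle action whose free reduction is $M_1$.

Up to homotopy this cobordism is $S\cup_Z\mathcal P$, so it deformation retracts onto $S$. Each round handle perturbs to two Weinstein handles, of indices $i$ and $i+1\le4<N$. We thus have a simply connected subcritical Weinstein $h$-cobordism. By the Weinstein $h$-cobordism theorem [CE, Ch.~14], $S'$ is contactomorphic to $S$. On the other hand, a free reduction by a linear circle action that is a rational homology sphere is a lens space. Only finitely many lens spaces are homotopy equivalent to $M_0$. So all but finitely many of the $M_1$ are reductions of $S$ that no linear circle action produces.

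\sect{6. The Converse of the Delzant Theorem for Toric Contact Manifolds}

A {\it toric contact manifold} is a cooriented contact manifold $(M^{2n+1},\cD)$ with an effective action of an $(n+1)$-dimensional torus preserving $\cD$. It is {\it of Reeb type} if the Reeb field of some invariant contact form is generated by an element of the Lie algebra of the torus [BG]. We need the following part of Lerman's classification.

\stmt{Theorem}{6.1 [Ler, Theorem 2.18], [Mar, \S2]}{A compact connected toric contact manifold of dimension $2n+1\ge3$ that is not of Reeb type is diffeomorphic to $T^3$, to a principal $T^{n+1}$-bundle over $S^n$ with $n\ge2$, or to $T^k\times S^{2n+1-k}$ with $1\le k\le n$, or else it is an overtwisted $3$-manifold.}

The first three kinds have $b_1>0$. The last kind includes rational homology spheres and needs a separate argument.

\stmt{Proposition}{6.2}{A three dimensional free reduction of the standard sphere by a compact Lie group is tight.}

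\pf Suppose that $M=Z/G$ is overtwisted. An overtwisted disk lifts to the finite cover $Z/G_0$, so we may assume that $G$ is connected. Choose an overtwisted disk $D\subset M$ whose characteristic foliation has a single singular point, of standard elliptic type, and whose other leaves run from that point and spiral towards the closed leaf $\partial D$. The principal bundle $Z\to M$ is trivial over $D$, so the preimage of $D$ is an embedded copy of $D\times G$ in $S$. Its dimension is $2+\dim G=N$, and $\eta$ restricts on it to the pullback of the reduced contact form on $D$. This is a plastikstufe with singular set $G$. Niederkr\"uger [Nie, Theorem 1] proved that a contact manifold containing an embedded plastikstufe has no semipositive symplectic filling. But the ball is such a filling of $S$. \za

\stmt{Theorem}{6.3}{For a compact connected toric contact manifold $(M,\cD)$ of dimension at least three, the following are equivalent:
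\begin{itemize}
\item[(i)] $(M,\cD)$ is of Reeb type.
\item[(ii)] $(M,\cD)$ is contactomorphic to a free reduction of a standard sphere $S^{2N-1}$ by a closed subgroup of the diagonal torus of $U(N)$.
\item[(iii)] $(M,\cD)$ is contactomorphic to a free reduction of a standard sphere by some compact Lie group of contact transformations.
\item[(iv)] $b_1(M)=0$, and $\cD$ is tight if $\dim M=3$.
\end{itemize}}

\pf That (i) implies (ii) is the theorem of Boyer and Galicki [BG, Proposition 4.17 and Theorem 5.1]; see also [Ler]. Clearly (ii) implies (iii). Assume (iii). Since $n\ge1$, Theorem 5.3 gives $b_1(M)=0$, and Proposition 6.2 gives tightness in dimension three. So (iv) holds. Finally, (iv) excludes every manifold listed in Theorem 6.1, and so implies (i). \za

In higher dimensions the argument uses only $b_1$, so it applies to orbifold reductions and needs no contactomorphism:

\stmt{Theorem}{6.4}{A compact connected toric contact manifold of dimension at least five that is not of Reeb type does not have the rational Betti numbers of any reduction of a standard sphere by a compact Lie group.}

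\sect{Bibliography}
{\small\parskip=1pt
\begin{description}\itemsep=0pt
\item[{[Ad]}] {\sc J. Adachi}, {\sl Contact round surgery and symplectic round handlebodies}, Internat. J. Math. 25 (2014), 1450050.
\item[{[Al]}] {\sc S. Allais}, {\sl On the Hofer--Zehnder conjecture on $\C P^d$ via generating functions}, arXiv:2010.14172.
\item[{[BBD]}] {\sc A. Beilinson, J. Bernstein and P. Deligne}, {\sl Faisceaux pervers}, Ast\'erisque 100 (1982).
\item[{[BBFGK]}] {\sc G. Barthel, J.-P. Brasselet, K.-H. Fieseler, O. Gabber and L. Kaup}, {\sl Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection}, Ann. of Math. 141 (1995), 147--179.
\item[{[BG]}] {\sc C. P. Boyer and K. Galicki}, {\sl A note on toric contact geometry}, J. Geom. Phys. 35 (2000), 288--298.
\item[{[BM]}] {\sc A. Banyaga and P. Molino}, {\sl G\'eom\'etrie des formes de contact compl\`etement int\'egrables de type torique}, S\'eminaire Gaston Darboux, Montpellier, 1991--1992, 1--25.
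\item[{[Bor]}] {\sc A. Borel}, {\sl Seminar on Transformation Groups}, Ann. of Math. Studies 46, Princeton, 1960.
\item[{[Bre]}] {\sc G. Bredon}, {\sl Introduction to Compact Transformation Groups}, Academic Press, 1972.
\item[{[Bri]}] {\sc M. Brion}, {\sl Cohomologie \'equivariante des points semi-stables}, J. reine angew. Math. 421 (1991), 125--140.
\item[{[Cas]}] {\sc L. Casselmann}, {\sl Basic Kirwan surjectivity for K-contact manifolds}, arXiv:1610.04374.
\item[{[CE]}] {\sc K. Cieliebak and Y. Eliashberg}, {\sl From Stein to Weinstein and Back}, AMS Colloq. Publ. 59, 2012.
\item[{[CG]}] {\sc E. \c Cineli and V. L. Ginzburg}, {\sl On the iterated Hamiltonian Floer homology}, Commun. Contemp. Math. 23 (2021).
\item[{[Cou]}] {\sc S. Courte}, {\sl Contact manifolds with symplectomorphic symplectizations}, arXiv:1212.5618.
\item[{[DU]}] {\sc D. Drobnjak and I. Uljarevi\'c}, {\sl Exotic symplectomorphisms and contact circle actions}, arXiv:2004.10828.
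\item[{[ES]}] {\sc G. Ellingsrud and S. A. Str\o mme}, {\sl On the Chow ring of a geometric quotient}, Ann. of Math. 130 (1989), 159--187.
\item[{[Gei]}] {\sc H. Geiges}, {\sl Constructions of contact manifolds}, Math. Proc. Cambridge Philos. Soc. 121 (1997), 455--464.
\item[{[Giv]}] {\sc A. Givental}, {\sl Nonlinear generalization of the Maslov index}, Adv. Soviet Math. 1 (1990), 71--103.
\item[{[Hsi]}] {\sc W.-Y. Hsiang}, {\sl Cohomology Theory of Topological Transformation Groups}, Springer, 1975.
\item[{[Kir]}] {\sc F. Kirwan}, {\sl Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton, 1984.
\item[{[Ler]}] {\sc E. Lerman}, {\sl Contact toric manifolds}, J. Symplectic Geom. 1 (2003), 785--828.
\item[{[Mar]}] {\sc A. Marinkovi\'c}, {\sl Symplectic fillability of toric contact manifolds}, arXiv:1501.06147.
\item[{[Mil]}] {\sc J. Milnor}, {\sl Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.
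\item[{[MS]}] {\sc D. McDuff and D. Salamon}, {\sl Introduction to Symplectic Topology}, Oxford, 1995.
\item[{[Nee]}] {\sc A. Neeman}, {\sl The topology of quotient varieties}, Ann. of Math. 122 (1985), 419--459.
\item[{[Nie]}] {\sc K. Niederkr\"uger}, {\sl The plastikstufe -- a generalization of the overtwisted disk to higher dimensions}, Algebr. Geom. Topol. 6 (2006), 2473--2508.
\item[{[SZ]}] {\sc E. Shelukhin and J. Zhao}, {\sl The $\ZZ/(p)$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. 19 (2021).
\item[{[Web]}] {\sc A. Weber}, {\sl A morphism of intersection homology induced by an algebraic map}, Proc. Amer. Math. Soc. 127 (1999), 3513--3516.
\end{description}}

\end{document}
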